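# FINITE SUMS OF FIBERS AND AMENABLE FELL BUNDLES OVER FREE GROUPS

Claude

*Autonomous unpublished manuscript*

> **ABSTRACT.** We give a short proof, directly from the definitions, of Exel's theorem that orthogonal, semi-saturated Fell bundles over arbitrary free groups are amenable. Separability is not needed, and the two hypotheses serve only to show that certain fibers vanish. The key point is that every finitely supported section of degree zero lies in a $C^*$-algebra which is the sum of finitely many fibers.

A Fell bundle $\mathcal B=\{B_t\}$ over a discrete group is called amenable when the regular representation $\Lambda$ of its cross-sectional algebra $C^*(\mathcal B)$ is injective. Exel proved in [E2, Theorem 6.3] that this is so for every orthogonal, semi-saturated bundle with separable fibers over a free group. The purpose of this note is to prove that theorem by elementary means.

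The original proof first establishes the approximation property for bundles coming from partial representations, by explicit norm estimates. It then reaches general bundles through stabilization and the Brown–Green–Rieffel theorem (see also the statement in [E3, Chapter 20]). The closest later work is that of Sehnem [S]. She extends the theory to quasi-lattice ordered groups, identifies $C^*(\mathcal B)$ with the Cuntz–Pimsner algebra of a correspondence over $B_e$, and deduces the theorem without separability.

Our argument needs no partial representations, approximating nets or correspondences. Call the sum of the exponents in a word its *degree*. We observe that a finitely generated subgroup consisting of elements of degree zero carries only finitely many nonzero fibers. The algebraic sum of these fibers is therefore already a $C^*$-algebra. Since $\Lambda$ is injective on finitely supported sections, it is isometric on that algebra. Averaging over the circle then finishes the proof.

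The outer scheme is classical. Averaging over the circle and exhausting the fixed point algebra by manageable subalgebras goes back to Cuntz [C] and Cuntz–Krieger [CK]. Arguments of this kind were used for the amenability of quasi-lattice orders by Nica [N] and by Laca and Raeburn [LR]. That a finite sum of fibers is closed is also a familiar fact. Our contribution is to combine these with the counting Lemma 2.3, which makes any analysis of the structure of the fixed point algebra unnecessary.

Section 1 fixes notation, Section 2 contains the combinatorics, and Section 3 treats sections of degree zero. Exel's theorem is obtained in Section 4, as Theorem 4.2, from a statement which does not assume semi-saturatedness at all.

## 1. Preliminaries

Let $\mathcal B=\{B_t\}_{t\in G}$ be a Fell bundle over a discrete group $G$ with unit $e$. One may think of the $B_t$ as closed subspaces of a $C^*$-algebra satisfying $B_sB_t\subseteq B_{st}$ and $B_t^*=B_{t^{-1}}$. A product of fibers will always stand for the closed linear span of the products of their elements. We recall the standard constructions from [FD, Chapter VIII] and [E1, Section 2].

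The finitely supported sections of $\mathcal B$, written as formal sums $a=\sum_t a_t$ with $a_t\in B_t$, form a $*$-algebra $A$. For a subgroup $H\subseteq G$, the sections vanishing outside $H$ form a $*$-subalgebra
$$A(H)=\bigoplus_{t\in H}B_t .$$
The completion of $A$ in the norm $\sum_t\|a_t\|$ is a Banach $*$-algebra $\ell_1(\mathcal B)$, whose enveloping $C^*$-algebra is $C^*(\mathcal B)$. The symbol $\|a\|$ will denote the norm of $a$ in $C^*(\mathcal B)$.

Completing $A$ instead with respect to the $B_e$-valued inner product
$$\langle\xi,\eta\rangle=\sum_t\xi_t^*\eta_t$$
gives a Hilbert $B_e$-module $\ell_2(\mathcal B)$. Left multiplication of $A$ on itself extends to a $*$-homomorphism $\Lambda$ from $C^*(\mathcal B)$ to the adjointable operators on $\ell_2(\mathcal B)$. This is the *regular representation*, and its range is the reduced algebra $C_r^*(\mathcal B)$.

**1.1. Definition.** The bundle $\mathcal B$ is *amenable* if $\Lambda$ is injective on $C^*(\mathcal B)$.

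We need one well-known estimate, whose proof we include.

**1.2. Lemma.** *For every $a\in A$,*
$$\max_t\|a_t\|\ \le\ \|\Lambda(a)\|\ \le\ \|a\|\ \le\ \sum_t\|a_t\| .$$

*Proof.* The last two inequalities hold because $*$-homomorphisms from Banach $*$-algebras to $C^*$-algebras are contractive. For the first, fix $t$ with $a_t\ne0$, and regard $c=a_t^*a_t\in B_e$ as a vector in $\ell_2(\mathcal B)$, where its norm is still $\|c\|$. Then
$$\langle\Lambda(a)c,\Lambda(a)c\rangle=\sum_s c\,a_s^*a_s\,c\ \ge\ c^3 .$$
Hence $\|\Lambda(a)\|^2\|c\|^2\ge\|c\|^3$, and so $\|\Lambda(a)\|^2\ge\|c\|=\|a_t\|^2$. $\square$

In particular, $A$ is a dense $*$-subalgebra of $C^*(\mathcal B)$, and $\Lambda$ is injective on $A$.

## 2. Free groups and orthogonal bundles

From now on $\mathbb F$ is the free group on a set $\mathcal S$ of any cardinality, and $|t|$ is the length of the reduced word of $t$. The *degree* is the homomorphism
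$$d:\mathbb F\to\mathbb Z,\qquad d(x)=1\quad\text{for } x\in\mathcal S,$$
and we denote its kernel by $\mathbb F_0$. A word is *positive* if all of its letters lie in $\mathcal S$; the empty word is allowed. Let $\Omega$ be the set of elements of $\mathbb F$ whose reduced word has the form $\mu\nu^{-1}$, with $\mu$ and $\nu$ positive.

**2.1. Definition.** A Fell bundle $\mathcal B$ over $\mathbb F$ is *orthogonal* if $B_x^*B_y=\{0\}$ for all distinct $x,y\in\mathcal S$. It is *semi-saturated* if $B_{st}=B_sB_t$ whenever $|st|=|s|+|t|$.

These conditions will be used only in the next observation. It appears for partial representations in [E2, Proposition 2.2], and for bundles in [S, Proposition 3.5].

**2.2. Proposition.** *If $\mathcal B$ is orthogonal and semi-saturated, then $B_t=\{0\}$ for all $t\notin\Omega$.*

*Proof.* If $t\notin\Omega$, its reduced word contains the inverse of a generator immediately followed by a generator. Thus $t=r\,x^{-1}y\,s$ without cancellation, where $x,y\in\mathcal S$ and necessarily $x\neq y$. It follows that $B_t=B_rB_x^*B_yB_s=\{0\}$. $\square$

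The proof of the theorem rests on the following fact about words.

**2.3. Lemma.** *If $H$ is a finitely generated subgroup of $\mathbb F_0$, then $H\cap\Omega$ is finite.*

*Proof.* Let $Y=Y^{-1}$ be a finite generating set of $H$. Choose a finite set $X\subseteq\mathcal S$ and an integer $n\geq 0$ such that each member of $Y$ is a word of length at most $n$ in $X\cup X^{-1}$. Call a word in $X\cup X^{-1}$, reduced or not, *flat* if $|d(v)|\le n$ for each of its initial segments $v$.

Any $t\in H$ is represented by a concatenation of members of $Y$, and this word is flat. Indeed, an initial segment consists of some whole members of $Y$, each of degree zero, followed by at most $n$ further letters.

Cancelling a pair of adjacent inverse letters preserves flatness, since every initial segment of the new word represents the same group element as some initial segment of the old one. So the reduced word of $t$ is flat.

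If this reduced word is $\mu\nu^{-1}$, with $\mu$ and $\nu$ positive, then $|\mu|=d(\mu)\le n$. Moreover $|\nu|=|\mu|$, because $d(t)=0$. There are only finitely many such pairs of words in the alphabet $X$. $\square$

## 3. Sections of degree zero

We first compare the full and reduced norms on $A(\mathbb F_0)$.

**3.1. Proposition.** *Let $\mathcal B$ be a Fell bundle over $\mathbb F$ with $B_t=\{0\}$ for all $t\notin\Omega$. Then $\Lambda$ is isometric on the closure of $A(\mathbb F_0)$ in $C^*(\mathcal B)$.*

*Proof.* By continuity, it suffices to show that $\|\Lambda(a)\|=\|a\|$ for $a\in A(\mathbb F_0)$. Let $H\subseteq\mathbb F_0$ be the subgroup generated by the finite support of $a$. By Lemma 2.3, the $*$-algebra
$$A(H)=\bigoplus_{t\in H\cap\Omega}B_t$$
is a direct sum of finitely many Banach spaces, say $N$ of them. Lemma 1.2 gives
$$\max_t\|b_t\|\ \le\ \|b\|\ \le\ N\max_t\|b_t\|\qquad\text{for } b\in A(H).$$
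Hence $A(H)$ is complete in the norm of $C^*(\mathcal B)$, that is, it is a $C^*$-algebra. The restriction of $\Lambda$ to it is an injective $*$-homomorphism, again by Lemma 1.2, and is therefore isometric. Since $a\in A(H)$, we are done. $\square$

## 4. The general case

It remains to pass from degree zero to the whole algebra. This is the usual averaging argument.

**4.1. Theorem.** *Let $\mathcal B$ be a Fell bundle over $\mathbb F$ with $B_t=\{0\}$ for all $t\notin\Omega$. Then $\mathcal B$ is amenable.*

*Proof.* For $z$ in the unit circle $\mathbb T$, consider the map
$$\sum_t a_t\ \longmapsto\ \sum_t z^{d(t)}a_t .$$
It defines a $*$-automorphism of $\ell_1(\mathcal B)$, and hence an automorphism $\gamma_z$ of $C^*(\mathcal B)$. It also defines a unitary $U_z$ on $\ell_2(\mathcal B)$. For every $a\in C^*(\mathcal B)$, the function $z\mapsto\gamma_z(a)$ is norm continuous and
$$\Lambda(\gamma_z(a))=U_z\Lambda(a)U_z^* .$$
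Both assertions are immediate for $a\in A$, and follow in general by density. In particular, $\ker\Lambda$ is invariant under every $\gamma_z$.

Using normalized Haar measure, put
$$\Phi(a)=\int_{\mathbb T}\gamma_z(a)\,dz .$$
This contractive linear map fixes $B_t$ when $d(t)=0$ and annihilates it otherwise. Its range is therefore contained in the closure of $A(\mathbb F_0)$.

Now suppose that $\Lambda(a)=0$. Then $\Phi(a^*a)$ lies in $\ker\Lambda$, which is closed and invariant, and also in the closure of $A(\mathbb F_0)$. By Proposition 3.1, $\Phi(a^*a)=0$. For each state $\varphi$ of $C^*(\mathcal B)$, the continuous nonnegative function $z\mapsto\varphi(\gamma_z(a^*a))$ thus has integral zero, so it vanishes at $z=1$. Hence $\varphi(a^*a)=0$ for every state, and $a=0$. $\square$

We now recover [E2, Theorem 6.3], with no restriction on the fibers or on the number of generators.

**4.2. Theorem.** *Every orthogonal, semi-saturated Fell bundle over a free group is amenable.*

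*Proof.* Combine Proposition 2.2 with Theorem 4.1. $\square$

The same proof covers more bundles. In a flat word, a run of consecutive letters of the same sign has length at most $2n$. A flat word with at most $m$ changes of sign therefore has length at most $2n(m+1)$. So Lemma 2.3, and with it Proposition 3.1 and Theorem 4.1, remain true when $\Omega$ is replaced by the set of reduced words with at most $m$ changes of sign, for any fixed $m$.

The approximation property, which [E2] establishes along the way for bundles arising from partial representations, is a stronger conclusion than amenability. It is no part of Theorem 4.2, and the present argument neither uses nor addresses it.
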